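\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}_p}
\newcommand{\NN}{\mathcal{N}}

\title{A short proof of the sharp metastability threshold\\
for anisotropic bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In anisotropic bootstrap percolation, each site of $\Z^2$ has four
horizontal and two vertical neighbors, and becomes occupied once three of
them are. Duminil-Copin and van Enter proved that, when the initial density
$p$ is small, the origin is reached at time
$\exp[(\frac1{12}+o(1))\frac1p(\log\frac1p)^2]$ with high probability. We
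give a short, self-contained proof of their theorem. The lower bound is a
union bound over the first site to be occupied in each row. It uses no
hierarchies, no BK inequality and no variational principle. The same proof
covers every horizontal range $k\ge2$.
\end{abstract}

\section{Introduction}

\subsection{Statement of the theorem}

Bootstrap percolation, which goes back to Chalupa, Leath and
Reich~\cite{CLR}, is a basic model of nucleation. A sparse random
configuration hardly evolves for a very long time, and is then invaded by a
droplet born far away. For the two-neighbor model on $\Z^2$, Aizenman and
Lebowitz~\cite{AL} found the order of the logarithm of the invasion time,
and Holroyd~\cite{Hol} found its asymptotics. Holroyd's lower bound records
the history of a droplet in a tree of rectangles, called a hierarchy, and
this became the standard route to sharp thresholds; see for
instance~\cite{Duarte,DH}. Hartarsky and Teixeira~\cite{HT} later avoided
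hierarchies for the two-neighbor and Frob\"ose models, by comparing these
with their local versions.

This article concerns the following anisotropic dynamics. Fix an integer
$k\ge2$. The \emph{neighbors} of a site $v\in\Z^2$ are the elements of
$v+\NN$, where
\[
\NN=\{(\pm1,0),\dots,(\pm k,0),(0,\pm1)\}.
\]
Initially, sites are occupied independently with probability $p$. A site is
occupied at time $t+1$ if, at time $t$, it was occupied or had at least
$k+1$ occupied neighbors. Let $T$ be the first time at which the origin is
occupied.

\begin{theorem}\label{main}
Set $\ell=\log\frac1p$ and $\lambda=\frac{(k-1)^2}{4(k+1)}$. There exists
$C=C(k)$ such that, with probability tending to $1$ as $p\to0$,
\[
\lambda\frac{\ell^2}{p}-C\frac{\ell\log\ell}{p}
\;\le\;\log T\;\le\;
\lambda\frac{\ell^2}{p}+C\frac{\ell}{p}.
\]
In particular, for $k=2$,
\[
\frac{\log T}{\frac1p\bigl(\log\frac1p\bigr)^2}
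\stackrel{(P)}{\longrightarrow}\frac1{12}\qquad\text{as }p\to0.
\]
\end{theorem}

The last assertion is the main theorem of Duminil-Copin and van
Enter~\cite{DE}, with the normalization as corrected in~\cite{DEerr}. The
model with $k=2$ is due to Gravner and Griffeath~\cite{GG}, and its scale
$\ell^2/p$ was identified by van Enter and Hulshof~\cite{EH}.
Duminil-Copin, van Enter and Hulshof~\cite{DEH} went on to compute
corrections which are finer than our error terms. For $k\ge3$, the value of
$\lambda$ is announced in~\cite{DEerr} and a refinement is stated
in~\cite{DEH}, but neither paper writes out a proof.

Our contribution is the proof of the lower bound. In both~\cite{DE}
and~\cite{DEH}, this bound combines a joint estimate on horizontal and
vertical growth, a sum over hierarchies controlled by the BK inequality, and
a variational problem for sequences of rectangles. None of these steps is
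needed below.

\subsection{Outline of the proof}

Take $k=2$ in this outline. A rectangle of height $j$ grows sideways until
it meets three consecutive empty columns, which occur with frequency about
$e^{-3pj}$. On the scale $\ell^2/p$, it is therefore cheap to reach width
$e^{3pj}/p$. At this width, the pair of occupied sites needed to gain a row
is present with probability about $pe^{3pj}$. Multiplying gives
\begin{equation}\label{heur}
\prod_{j\le\ell/(3p)}pe^{3pj}
=\exp\Bigl[-\Bigl(\frac16+o(1)\Bigr)\frac{\ell^2}p\Bigr],
\end{equation}
and $\frac16$ turns into $\frac1{12}$ because a box of side $L$ offers $L^2$
starting points. This growth mechanism was found in~\cite{DE}.
Section~\ref{sec:upper} follows it, one row at a time, to prove the upper
bound.

For the lower bound, we call droplet any connected set whose sites can be
occupied one after the other, with all the initially occupied sites of the
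plane available as help. We recover~\eqref{heur} in three steps.
\begin{enumerate}
\item Exceeding the width $e^{3pj}/p$ by a factor $\ell^3$ is so unlikely
that no droplet of height $j$ does so anywhere in the relevant box
(Lemma~\ref{width}). From then on, horizontal growth is only a deterministic
constraint.
\item The order in which a droplet is built is at our disposal. By always
building the tallest piece first, we arrange that its $j$th row is entered
within distance $3\ell^3e^{3pj}/p$ of one fixed column (Lemma~\ref{order}).
\item Entering consecutive rows through prescribed windows costs a factor
$Cp^2w$ for each window of $w\ge1/p$ sites, in whatever order the rows are
entered (Lemma~\ref{rows}).
\end{enumerate}

These steps have antecedents. Treating wide droplets and tall droplets
separately is the method of~\cite{GG,EH}, where it is applied at a single
scale. Droplets whose width is a fixed exponential function of their height
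are used, together with hierarchies, by Bollob\'as, Duminil-Copin, Morris
and Smith~\cite{Duarte} for the Duarte model. Passing repeatedly to the
largest piece is an idea of Aizenman and Lebowitz~\cite{AL}, and the
reduction to growth around one point is in the spirit of~\cite{HT}. Step~3
takes the place of the vertical crossing estimates of~\cite[Lemma~3.1]{DE}
and~\cite[Section~3]{DEH}. Since it allows a different window in each row,
we need to apply it only once, to the whole droplet.

\subsection{Notations}

We write $K$ for the set of initially occupied sites and $\P$ for its law.
A set is \emph{full} at a given time if all its sites are then occupied.
Intervals and rectangles consist of integer points, and \emph{row $n$} is
$\Z\times\{n\}$. The \emph{width} and \emph{height} of a finite set are the
numbers of columns and rows of the smallest rectangle containing it. The
\emph{horizontal distance} between $(m,n)$ and $(m',n')$ is $|m-m'|$.

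The letters $c$ and $C$ denote positive constants which depend only on $k$
and may change from one occurrence to the next. We always assume that $p$ is
small enough in terms of $k$. Define $\gamma$ by
\[
e^{-\gamma}=(1-p)^{k+1},
\]
so that a rectangle of width $k+1$ and height $j$ misses $K$ with
probability $e^{-\gamma j}$. Since $(k+1)p\le\gamma\le(k+1)p+Cp^2$, we have
\begin{equation}\label{integral}
\int_0^\infty\bigl((k-1)\ell-\gamma s\bigr)_+\,ds
=\frac{(k-1)^2\ell^2}{2\gamma}=2\lambda\frac{\ell^2}p+O(\ell^2).
\end{equation}

\subsection{Probabilistic tools}

An event is \emph{increasing} if it is preserved when sites are added to
$K$. Harris' inequality~\cite{Har} states that
$\P(A\cap B)\ge\P(A)\P(B)$ for increasing events $A$ and $B$. This is the
only outside result that we use, and only Section~\ref{sec:upper} needs it.

\section{Upper bound of Theorem~\ref{main}}\label{sec:upper}

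Rectangles grow by the two moves below, and by their translates and mirror
images.

\begin{lemma}\label{moves}
Suppose that $[1,x]\times[1,y]$ is full at some time, where $x\ge k$ and
$y\ge1$.
\begin{enumerate}
\item[(i)] If $[1,x]\times\{y+1\}$ contains $k$ consecutive sites of $K$,
then it is full $x$ steps later.
\item[(ii)] If $[x+1,x+k+1]\times[1,y]$ meets $K$, then
$\{x+1\}\times[1,y]$ is full $y$ steps later.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A site of the segment next to $k$ consecutive occupied ones also has an
occupied neighbor below it. Hence the occupied run lengthens at each step.

(ii) Let $(m,n)$ be a site of $K$ in the given rectangle. The site $(x+1,n)$
has $k$ occupied neighbors on its left, and it is equal to $(m,n)$ or is a
neighbor of it. It is thus occupied after one step. Occupation then spreads
along the column, where one occupied vertical neighbor suffices.
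\end{proof}

Set $j_0=\lceil1/p\rceil$, $J=\lceil\ell/p\rceil$ and
\[
x_j=\lceil e^{\gamma j}/p\rceil,\qquad R_j=[1,x_j]\times[1,j],\qquad M=x_J.
\]
Note that $x_{j_0}\le C/p$ and $p^{-k-2}\le M\le Cp^{-k-2}$.

\begin{proposition}\label{seed}
There is an event $F$, determined by $K\cap[1,2M]^2$, on which $R_J$ is full
at time $M^2$, and such that
\[
\P(F)\ge\exp\bigl[-2\lambda\ell^2/p-C\ell/p\bigr].
\]
\end{proposition}

\begin{proof}
Let $F$ be the intersection of the following increasing events, where
$j_0\le j<J$.
\begin{itemize}
\item $B$: the $k$ leftmost columns and the bottom row of $R_{j_0}$ are
contained in $K$. This involves at most $C/p$ sites, so
$\P(B)\ge e^{-C\ell/p}$.
\item $N_j$: the segment $[1,x_j]\times\{j+1\}$ contains $k$ consecutive
sites of $K$. We have
\[
\P(N_j)\ge1-(1-p^k)^{\lfloor x_j/k\rfloor}\ge c\min\{1,p^kx_j\}
\ge c\exp\bigl[-((k-1)\ell-\gamma j)_+\bigr].
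\]
\item $E_j$: the rectangle $[x+1,x+k+1]\times[1,j]$ meets $K$ whenever
$x_j\le x<x_{j+1}$. Since $e^{-\gamma j}\le\frac12$ and
$x_{j+1}-x_j\le Ce^{\gamma j}$, Harris' inequality gives
\[
\P(E_j)\ge(1-e^{-\gamma j})^{x_{j+1}-x_j}\ge c.
\]
\end{itemize}
Multiplying these estimates by Harris' inequality, and bounding the sum over
$j$ by the integral~\eqref{integral}, we get the bound on $\P(F)$. By
Lemma~\ref{moves}, the event $B$ makes $R_{j_0}$ full, and $N_j\cap E_j$
turns a full $R_j$ into a full $R_{j+1}$. Each move takes at most one step
per site added, so the total time is at most $|R_J|\le M^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $L=2M\lceil(p\,\P(F))^{-1/2}\rceil$, so that
$\log L\le\lambda\ell^2/p+C\ell/p$. The box $[1,L]^2$ splits into at least
$1/(p\,\P(F))$ squares of side $2M$. By independence, a translate of $F$
occurs in one of them with probability at least $1-e^{-1/p}$. In that case,
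some segment $[a+1,a+M]\times\{b\}\subset[1,L]^2$ is full at time $M^2$.

Moreover, every horizontal or vertical segment of $M$ sites in $[0,L]^2$
contains $k$ consecutive sites of $K$, except with probability at most
\[
2(L+1)^2(1-p^k)^{\lfloor M/k\rfloor}
\le\exp\bigl[C\ell^2/p-c/p^2\bigr]\longrightarrow0.
\]
Suppose that both events occur. Then $L$ moves of type~(i) make
$[a+1,a+M]\times[0,L]$ full. After that, at most $L$ moves of type~(ii)
extend the square $[a+1,a+M]\times[0,M-1]$ leftward to the origin. Each move
takes at most $M$ steps. Hence $T\le M^2+2ML\le3ML$, and the bound follows
since $\log M\le C\ell$.
\end{proof}

\section{Lower bound of Theorem~\ref{main}}

Throughout this section,
\[
1\le L\le e^{\lambda\ell^2/p},\qquad\Lambda=[-kL,kL]^2,\qquad
W(j)=\frac{\ell^3}{p}\,e^{\gamma j}.
\]
The number $L$ is chosen at the very end, and no constant depends on it.

\subsection{Droplets and their width}

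A finite sequence of distinct sites $v_1,\dots,v_m$ is \emph{legal} if each
$v_i$ has at least $k+1$ neighbors in $K\cup\{v_1,\dots,v_{i-1}\}$. A
\emph{droplet} is a finite nonempty set which is connected for the neighbor
relation and admits a legal ordering. We stress that the sites of $K$ used
by a droplet need not belong to it, and that different droplets may use the
same ones. The rows met by a droplet form an interval. We will use two
elementary facts.
\begin{enumerate}
\item[(A)] If a set has a legal ordering, then each of its connected
components is a droplet. Indeed, the order induced on a component is legal,
because neighbors lie in the same component.
\item[(B)] If $D'\subset D$ are droplets, then every legal ordering of $D'$
is the beginning of a legal ordering of $D$. Indeed, take any legal ordering
of $D$, and append the sites of $D\setminus D'$ in that order. Each of them
still comes after all its former predecessors.
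\end{enumerate}

\begin{lemma}\label{origin}
If $0<T\le L$, then the origin belongs to a droplet contained in $\Lambda$.
\end{lemma}

\begin{proof}
Let $t(v)$ be the time at which $v$ becomes occupied, and set
\[
S=\{v:\ 1\le t(v)\le T,\ \|v\|_\infty\le k(T-t(v))\}.
\]
Then $0\in S\subset\Lambda$. If $v\in S$, every neighbor $u$ of $v$ with
$t(u)<t(v)$ belongs to $K\cup S$. Listing $S$ by nondecreasing values of $t$
therefore gives a legal sequence, and we apply~(A).
\end{proof}

Let $G$ be the event that, for every $j$, every droplet of height $j$
contained in $\Lambda$ has width at most $W(j)$.

\begin{lemma}\label{width}
We have $\P(G)\to1$ as $p\to0$.
\end{lemma}

\begin{proof}
Fix a rectangle $R\subset\Lambda$ of height $j$ and width $x>W(j)$. By
translation, write $R=[1,x]\times[1,j]$. Suppose that $R$ is the smallest
rectangle containing some droplet $D$, and fix a legal ordering of $D$.

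Let $I\subset[1,x]$ consist of $k+1$ consecutive integers. Since $D$ is
connected and neighbors are at most $k$ columns apart, $D$ meets the strip
$I\times\Z$. The first site of $D$ in this strip has exactly $k$ neighbors
outside the strip, so it must have a neighbor in $K$ inside the strip. Thus
$I\times[0,j+1]$ meets $K$.

Using $\lfloor x/(k+1)\rfloor$ disjoint intervals $I$, we see that such a
droplet exists with probability at most
\[
\bigl(1-e^{-\gamma(j+2)}\bigr)^{\lfloor x/(k+1)\rfloor}
\le\exp\bigl[-cxe^{-\gamma j}\bigr]\le\exp\bigl[-c\ell^3/p\bigr].
\]
There are at most $|\Lambda|^2\le\exp[C\ell^2/p]$ choices for $R$, and the
lemma follows.
\end{proof}

\subsection{Reordering a droplet}

If a legal sequence visits a row, its first term in that row is called the
\emph{entry point} of the row. The next lemma is deterministic.

\begin{lemma}\label{order}
Suppose that $G$ holds, and let $D\subset\Lambda$ be a droplet of height
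$h$. There exist a legal ordering of $D$, a numbering $n_1,\dots,n_h$ of the
rows met by $D$, and a site $z\in D$ in row $n_1$, such that for every
$j\le h$:
\begin{enumerate}
\item[(i)] the set $\{n_1,\dots,n_j\}$ is an interval;
\item[(ii)] the entry point of row $n_j$ is within horizontal distance
$3W(j)$ of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|D|$, the case of a single site being trivial. Let
$|D|\ge2$, and let $v$ be the last site in some legal ordering of $D$.
By~(A), the connected components of $D\setminus\{v\}$ are droplets. Let $D'$
be one of maximal height, and call this height $h'$.

By $G$, every component has width at most $W(h')$. Every component also
contains a neighbor of $v$, since $D$ is connected. Hence any two sites of
$D$ are within horizontal distance
\begin{equation}\label{diam}
2\bigl(W(h')+k\bigr)\le3W(h').
\end{equation}

Take the ordering, the numbering $n_1,\dots,n_{h'}$ and the site $z$ given
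by the induction hypothesis for $D'$. Extend the ordering to $D$ by~(B), and
number the remaining rows of $D$ in any way that respects~(i). For
$j\le h'$, the entry point of row $n_j$ has not changed, so (ii) holds. For
$j>h'$, it follows from~\eqref{diam}, because $W(h')\le W(j)$.
\end{proof}

\subsection{The cost of entering rows}

An entry point needs $k+1$ occupied neighbors. Of two adjacent rows, only
the one entered first can supply an earlier term of the sequence to the
entry point of the other. On average, an entry point therefore needs $k$
sites of $K$. The following lemma turns this observation into an estimate.

\begin{lemma}\label{rows}
Let $Q_1,\dots,Q_h$ be fixed finite subsets of $h$ consecutive rows, one in
each row, with $|Q_n|\ge1/p$ for all $n$. The probability that some legal
sequence has an entry point in every $Q_n$ is at most
\[
\frac1p\prod_{n=1}^h\bigl(Cp^k|Q_n|\bigr).
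\]
\end{lemma}

\begin{proof}
We may assume that $Q_n$ lies in row $n$. Consider a legal sequence with
entry points $u_n\in Q_n$. For $1\le n\le h$, call a row \emph{older} than
row $n$ if the sequence visits it strictly before $u_n$. Let $A_n$ be the
set of neighbors of $u_n$ which belong to $K$ and do not lie in a row older
than row $n$. Set $r_n=|A_n\cap(A_1\cup\dots\cup A_{n-1})|$. We claim that
\begin{equation}\label{pattern}
\sum_{n=1}^h|A_n|\ge kh-1\qquad\text{and}\qquad r_n\le1\quad\text{for all }n.
\end{equation}

For the first inequality, let $d_n$ be the number of rows among $n-1$ and
$n+1$ which are older than row $n$. At least $k+1$ neighbors of $u_n$ belong
to $K$ or precede $u_n$. At most $d_n$ of them lie in older rows. The others
cannot precede $u_n$, so they belong to $A_n$. Thus $|A_n|\ge k+1-d_n$. Each
of the $h+1$ pairs of rows $\{0,1\},\dots,\{h,h+1\}$ contributes at most one
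to $\sum_nd_n$. Hence $\sum_n|A_n|\ge(k+1)h-(h+1)=kh-1$.

For the second inequality, note that $r_1=0$, and let $n\ge2$. If row $n-1$
is older than row $n$, then $A_n$ lies in rows $n$ and $n+1$. In these rows,
$A_1\cup\dots\cup A_{n-1}$ can only contain the site $u_{n-1}+(0,1)$.
Otherwise, row $n$ is older than row $n-1$, so $A_1\cup\dots\cup A_{n-1}$
lies strictly below row $n$. There, $A_n$ can only contain the site
$u_n-(0,1)$. This proves~\eqref{pattern}.

Now call \emph{pattern} any deterministic sequence $(u_n,A_n)_{n\le h}$ with
$u_n\in Q_n$ and $A_n\subset u_n+\NN$ which satisfies~\eqref{pattern}. We
have shown that, on the event of the lemma, $K$ contains $\bigcup_nA_n$ for
some pattern. For a given pattern, this has probability
\[
p^{\sum_n(|A_n|-r_n)}\le p^{kh-1}\prod_{n=1}^hp^{-r_n}.
\]
Once the first $n-1$ terms of a pattern are fixed, there are at most
$2^{2k+2}|Q_n|$ choices for $(u_n,A_n)$. At most $C$ of them give $r_n=1$,
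since $u_n$ must then share a neighbor with $u_{n-1}$ or $u_{n-2}$. The sum
of $p^{-r_n}$ over the choices of $(u_n,A_n)$ is therefore at most
\[
2^{2k+2}|Q_n|+C/p\le C|Q_n|.
\]
Summing successively over $(u_h,A_h),\dots,(u_1,A_1)$ gives the result.
\end{proof}

\subsection{Proof of the lower bound}

Let $H$ be the largest integer such that $p^kW(H)\le\ell^{-2}$, that is,
\[
H=\Bigl\lfloor\frac{(k-1)\ell-5\log\ell}{\gamma}\Bigr\rfloor.
\]

\begin{proposition}\label{tall}
The probability that $G$ holds and $\Lambda$ contains a droplet of height at
least $H$ is at most
\[
L^2\exp\Bigl[-2\lambda\frac{\ell^2}p+C_0\frac{\ell\log\ell}p\Bigr],
\]
where $C_0>0$ depends only on $k$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{order} to such a droplet, and keep only the site $z$ and
the rows $n_1,\dots,n_H$. There are at most $|\Lambda|2^H$ possibilities for
these data, since $z$ determines $n_1$ and each later row is added at the
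top or at the bottom of an interval.

Fix one possibility. The rows $n_1,\dots,n_H$ form an interval, and the
entry point of row $n_j$ must be one of the sites of that row within
horizontal distance $3W(j)$ of $z$. This is a fixed set, whose size is
between $1/p$ and $7W(j)$. By Lemma~\ref{rows} and a union bound, the
probability in question is at most
\[
\frac{|\Lambda|2^H}p\prod_{j=1}^H\bigl(Cp^kW(j)\bigr)
\le\frac{|\Lambda|}p\,(C\ell^3)^H
\exp\Bigl[-(k-1)\ell H+\frac{\gamma H(H+1)}2\Bigr].
\]
Since $H\le C\ell/p$, the factor in front of the exponential is at most
$L^2\exp[C\ell\log\ell/p]$. Since $\gamma H=(k-1)\ell+O(\log\ell)$, the
exponent equals $-(k-1)^2\ell^2/(2\gamma)+O(\ell\log\ell/p)$. We conclude
by~\eqref{integral}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Take $L=\exp[\lambda\ell^2/p-C_0\ell\log\ell/p]$. Suppose that $G$ holds and
that $0<T\le L$. By Lemma~\ref{origin}, the origin belongs to a droplet
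$D\subset\Lambda$.

If $D$ has height at least $H$, then the event of Proposition~\ref{tall}
occurs. Otherwise, $G$ implies that $D\subset[-W(H),W(H)]\times[-H,H]$. The
first site in a legal ordering of $D$ has at least $k+1$ neighbors in $K$.
The probability that this rectangle contains such a site is at most
\[
CHW(H)p^{k+1}\le CpH/\ell^2\le C/\ell.
\]
Finally, $\P(T=0)=p$. Altogether, using Lemma~\ref{width},
\[
\P(T\le L)\le p+\P(G^c)+\frac C\ell
+\exp\Bigl[-C_0\frac{\ell\log\ell}p\Bigr]\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
The proof gives away a power of $\ell$ in each row. This is harmless at
first order because, for $k\ge2$, a typical row costs a power of $p$. For
the two-neighbor model, which is the case $k=1$, a typical row costs only a
constant factor. The argument therefore does not yield Holroyd's
theorem~\cite{Hol}. The same loss is the reason why it does not recover the
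finer corrections of~\cite{DEH}.
\end{remark}

\end{document}
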